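\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\title{On endomorphisms of stable fields of characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Claim}[Theorem]{Claim}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\begin{document}

\maketitle

\begin{abstract}
Hrushovski proved that a superstable field of characteristic $0$ has no nontrivial definable automorphism. We study the same question assuming only stability. We show that if an algebraically closed field of characteristic $0$, definable in a stable structure, has a nontrivial definable endomorphism, then it has an infinite definable subfield none of whose subfields is large. We know of no stable field of this kind, but we cannot rule one out, so the question is not settled for all stable theories. It is settled for strongly stable theories, and for stable ultraproducts of structures of positive characteristic. The proof uses no rank.
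\end{abstract}

\section{Introduction}

Can an algebraically closed field of characteristic $0$ be equipped with a nontrivial automorphism so that the resulting structure is stable? If one asks only for a simple theory there are examples, namely the models of $ACFA$ \cite{CH}. If one asks for superstability there are none. This is due to Hrushovski \cite{H-aut}, who showed that a definable automorphism $\sigma$ of a superstable field is the identity as soon as its fixed field is infinite. We know of no earlier answer for stable theories in general.

In the superstable case one can argue with ranks. If $\sigma$ is nontrivial then its fixed field has small rank, so the homomorphism $y\mapsto\sigma(y)/y$ is onto the multiplicative group. On the other hand the fixed field is algebraically closed, so $-1$ is not in the image. The first half of this argument is unavailable under stability alone, where an injective definable endomorphism of a group can have an image of infinite index. The Frobenius map of an imperfect separably closed field is an example.

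The picture of stable fields has changed recently. Johnson and Ye \cite{JY} proved that infinite strongly stable fields are algebraically closed. Conant, Freitag, Terry and Ye \cite{CFTY} proved that infinite stable fields of positive characteristic are separably closed. In characteristic $0$, a stable field which is not algebraically closed is constructed in \cite{New}, conditionally on the announced proof of the geometric Lang conjecture. The finite Galois extensions of such a field are stable and carry definable automorphisms of finite order. This is why algebraic closedness has to be part of our question.

We prove that a positive answer would require a far stronger failure of the stable fields conjecture than that of \cite{New}. There would have to be an infinite stable field containing no large field, so in particular not containing $\Q^{\rm alg}$. The field of \cite{New} does contain $\Q^{\rm alg}$. In strongly stable theories this gives an unconditional extension of the characteristic $0$ case of Hrushovski's theorem, which also covers endomorphisms that are not surjective. For arbitrary stable theories we fall short of a complete answer. Section \ref{remaining} describes the case left open.

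We make no attempt to prove that $y\mapsto\sigma(y)/y$ is onto. Instead we use its image to compare degrees of polynomials, and so obtain the order property. Several ingredients have precedents. Lemma \ref{additive} is the difference analogue of the theorem of Scanlon, and of Kaplan, Scanlon and Wagner, on Artin-Schreier extensions \cite{KSW}. For automorphisms a result of this kind is due to Milliet \cite{Milliet}. Enclosing a finitely generated group (here $\Z$) in a definable one is familiar from Hrushovski's work on Mordell-Lang \cite{H-ML}. Largeness was used to contradict stability by Johnson, Tran, Walsberg and Ye \cite{JTWY}. Finally, Proposition \ref{group}, which is not needed for the main theorem, adapts a device from \cite{CFTY}.

\section{Preliminaries}\label{preliminaries}

Throughout, $M$ is a structure whose theory is stable, and ``definable'' means definable with parameters in $M^{\rm eq}$. We fix a definable field $K$ of characteristic $0$ and a definable field endomorphism $\sigma$ of $K$. We say that $\sigma$ has {\em infinite order} if $\sigma^n\neq{\rm id}$ for all $n\geq1$. We write
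\[
C=\{z\in K:\sigma(z)=z\},
\]
\[
I=\{\sigma(z)-z:z\in K\},\qquad H=\{\sigma(z)/z:z\in K^\times\}.
\]
So $C$ is an infinite definable subfield of $K$, $I$ is a definable subgroup of $(K,+)$, and $H$ is a definable subgroup of $K^\times$.

Following Pop \cite{Pop}, a field $F$ is {\em large} if every integral curve over $F$ with a smooth $F$-point has infinitely many $F$-points. Algebraically closed, real closed, $PAC$ and nontrivially valued henselian fields are large.

\vspace{5mm}
\noindent
{\bf Statement of the Main Theorem.} {\em Suppose that $K$ is algebraically closed and $\sigma\neq{\rm id}$. Then $C$ has an infinite definable subfield $k$ such that no subfield of $k$ is large, and $k$ does not contain all roots of unity.}

\vspace{5mm}
\noindent
The subfields of $k$ in this statement are arbitrary, and need not be definable. We assume some familiarity with stability and stable groups, as in \cite{Shelah} and \cite{Poizat}.

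\subsection{Stable fields}

The Main Theorem needs only the absence of the order property and the next two facts.

\begin{Fact}\label{connected} {\rm (\cite{Poizat}, Theorem 5.10.)} Let $F$ be an infinite definable field. Then neither $(F,+)$ nor $F^\times$ has a proper definable subgroup of finite index, and the two groups have the same unique generic type.
\end{Fact}

\begin{Fact}\label{subring} A definable subring $R$ of $K$, containing $1$, is a field.
\end{Fact}
\begin{proof} Let $0\neq a\in R$. The sets $a^nR$ are uniformly definable and decreasing, so by stability $a^nR=a^{n+1}R$ for some $n$. Cancelling $a^n$ gives $1\in aR$.
\end{proof}

The following results are used only for the corollaries. A theory is {\em strongly stable} if it is stable and strongly dependent. Every superstable theory is strongly stable.

\begin{Fact}\label{recent} (i) {\rm (\cite{JY}, Theorem 2.8.)} An infinite field definable in a strongly stable theory is algebraically closed.
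\newline
(ii) {\rm (\cite{CFTY}, Theorem 5.1.)} A stable field of characteristic $0$ which is elementarily equivalent to an ultraproduct of fields of positive characteristic is algebraically closed.
\end{Fact}

\subsection{Large fields and split chains}

This subsection is purely algebraic.

\begin{Definition} Let $F$ be a field. A {\em split chain of length $n$} over $F$ is a sequence $g_1,\ldots,g_n$ of nonzero polynomials in $F[X]$, of strictly increasing degrees, such that for all $i<j$ the polynomial $g_j-g_i$ is a product of linear factors over $F$.
\end{Definition}

A split chain over $F$ is also a split chain over any field containing $F$.

\begin{Lemma}\label{chains} Suppose that $F$ is large, or that $F$ contains all the roots of unity of its algebraic closure. Then there are split chains over $F$ of every finite length.
\end{Lemma}
\begin{proof} In the second case take $g_i=X^i$.

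Suppose that $F$ is large, hence infinite. Start with $g_1=1$. Given a split chain $g_1,\ldots,g_n$, we show how to extend it. Choose $d>\deg g_n$ and distinct elements $r_1,\ldots,r_d$ of $F$, and put $P=\prod_l(X-r_l)$. Let $W\subseteq\mathbb A^{1+nd}$ be the scheme over $F$ with coordinates $\varepsilon$ and $y_{il}$, defined by
\[
P(y_{il})=\varepsilon\,g_i(y_{il})\qquad(1\leq i\leq n,\ 1\leq l\leq d).
\]
It has the $F$-point $w$ given by $\varepsilon=0$ and $y_{il}=r_l$. At $w$, the Jacobian matrix of the equations with respect to the $y_{il}$ is diagonal, with nonzero entries $P'(r_l)$. So $\varepsilon:W\to\mathbb A^1$ is \'etale at $w$. Hence $w$ lies on a unique irreducible component $W_0$ of $W$, this component is a curve which is smooth at $w$, and $\varepsilon$ is not constant on it.

For $l\neq l'$ the function $y_{il}-y_{il'}$ does not vanish at $w$. Therefore
\[
\varepsilon\prod_i\prod_{l<l'}(y_{il}-y_{il'})
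\]
has only finitely many zeros on $W_0$. By largeness there is an $F$-point of $W_0$ at which it does not vanish. Using the coordinates of this point, put $g_{n+1}=P/\varepsilon$. For each $i\leq n$, the polynomial $g_{n+1}-g_i$ has degree $d$ and has the $d$ distinct roots $y_{i1},\ldots,y_{id}$ in $F$. So $g_1,\ldots,g_{n+1}$ is a split chain.
\end{proof}

\section{The subfield $k$ attached to $\sigma$}\label{core}

In this section $K$ is not assumed to be algebraically closed. We prove:

\begin{Theorem}\label{bounded} Suppose that $\sigma$ has infinite order and that $-1\notin H$. Then there are an infinite definable subfield $k$ of $C$ and an integer $N$ such that every split chain over $k$ has length at most $N$.
\end{Theorem}

The first step is to solve the equation $\sigma(x)=x+1$.

\begin{Lemma}\label{additive} If $\sigma$ has infinite order, then $I=K$.
\end{Lemma}
\begin{proof} Note that $[K:C]$ is infinite. Otherwise the injective $C$-linear map $\sigma$ would be an automorphism of the finite extension $K/C$, and so would have finite order.

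Let $\widetilde K\supseteq K$ be the inversive closure of $K$, that is, the direct limit of $K\stackrel{\sigma}{\to}K\stackrel{\sigma}{\to}\cdots$. The map $\sigma$ extends to an automorphism of $\widetilde K$, and each $z\in\widetilde K$ satisfies $\sigma^m(z)\in K$ for all large $m$. In particular the fixed field of $\sigma$ in $\widetilde K$ is still $C$. We use $\widetilde K$ only as an algebraic device, and do not claim that it is definable.

Put $\widetilde I=\{\sigma(z)-z:z\in\widetilde K\}$. Then
\begin{equation}\label{shift}
\sigma^j(z)\equiv z\pmod{\widetilde I}\qquad\text{for all }z\in\widetilde K,\ j\in\Z.
\end{equation}
Moreover $\widetilde I\cap K=I$. Indeed, if $e\in\widetilde I\cap K$ then $\sigma^m(e)\in I$ for large $m$, and also $\sigma^m(e)-e\in I$.

Fix $n$, and let $b=(b_1,\ldots,b_n)\in K^n$ have coordinates which are linearly independent over $C$. Let $\sigma$ act coordinatewise on $\widetilde K^n$.

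\medskip
\noindent
{\em Claim.} For every $v\in\widetilde K^n$ there is $t\in\widetilde K$ such that $tb_i\equiv v_i\pmod{\widetilde I}$ for all $i$.

\smallskip
\noindent
{\em Proof of claim.} Let $V$ be the $\widetilde K$-span of the vectors $\sigma^j(b)$, $j\in\Z$, and let $V^\perp$ be its annihilator for the standard bilinear form. As $\sigma(V)=V$, we have $\sigma(V^\perp)=V^\perp$. The basis of $V^\perp$ in reduced echelon form is unique, so it is fixed by $\sigma$, and its entries lie in $C$. A vector of this basis would give a nontrivial $C$-linear relation between the $b_i$. Hence $V^\perp=0$ and $V=\widetilde K^n$. Write $v=\sum_jt_j\sigma^j(b)$, a finite sum. By (\ref{shift}), the element $t=\sum_j\sigma^{-j}(t_j)$ is as required.

\medskip
Now suppose that there is some $e\in K\setminus I$. Then $e\notin\widetilde I$. For each $S\subseteq\{1,\ldots,n\}$, apply the Claim to the vector with coordinates $0$ on $S$ and $e$ outside $S$. We obtain $t_S\in\widetilde K$ such that $t_Sb_i\in\widetilde I$ if and only if $i\in S$. Choose $m\geq0$ such that every $\sigma^m(t_S)$ lies in $K$. Then
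\[
\sigma^m(t_S)\,\sigma^m(b_i)\in I\iff i\in S.
\]
As $n$ was arbitrary, the formula ``$uv\in I$'' has the independence property. This contradicts stability.
\end{proof}

For the rest of the section we assume the hypotheses of Theorem \ref{bounded}. By Lemma \ref{additive} we can fix $x\in K$ with
\[
\sigma(x)=x+1.
\]
As $x\notin C$, we have $x+a\neq0$ for all $a\in C$. On the set $x+C$ the map $\sigma$ is translation by $1$, so translation by any integer preserves cosets of $H$ there. We consider all the translations with this property.

\begin{Definition} Let
\[
B=\Bigl\{c\in C:\ \frac{x+a+c}{x+a}\in H\ \text{ for all }a\in C\Bigr\},
\qquad
k=\{\lambda\in C:\lambda B\subseteq B\}.
\]
\end{Definition}

\begin{Lemma}\label{hull} (i) $k$ is an infinite definable subfield of $C$, and $k\subseteq B$.
\newline
(ii) Let $P\in k[X]$ be a product of linear factors over $k$, with leading term $\lambda X^d$. Then $P(x)\in\lambda x^dH$.
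\end{Lemma}
\begin{proof} (i) The set $B$ is definable and contains $0$. If $c,c'\in B$ and $a\in C$, then
\[
\frac{x+a+c-c'}{x+a}=\frac{x+(a-c')+c}{x+(a-c')}\cdot\left(\frac{x+(a-c')+c'}{x+(a-c')}\right)^{-1}\in H.
\]
So $B$ is an additive subgroup of $C$. It follows that $k$ is a definable subring of $C$ containing $1$. By Fact \ref{subring} it is a field, and it is infinite since the characteristic is $0$. Finally $1\in B$, because $x+a+1=\sigma(x+a)$ for $a\in C$. Hence $k=k\cdot1\subseteq B$.

(ii) By (i), taking $a=0$ in the definition of $B$, we have $x-r\in xH$ for every $r\in k$. Now multiply over the roots of $P$.
\end{proof}

So the coset of $P(x)$ modulo $H$ depends only on the leading term of $P$, provided $P$ splits. The essential point is that one formula serves for all degrees.

\begin{proof}[Proof of Theorem \ref{bounded}.]
Let $\rho(u,h;u',h')$ be the formula
\[
u'-u\in h'H.
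\]
By stability there is an integer $N_0$ with the following property: if $a_1,\ldots,a_s$ are pairs such that $\rho(a_i;a_j)$ holds exactly when $i<j$, then $s\leq N_0$.

Let $g_1,\ldots,g_n$ be a split chain over $k$, and let $\lambda_iX^{d_i}$ be the leading term of $g_i$. Put
\[
u_i=g_i(x),\qquad h_i=\lambda_ix^{d_i}\in K^\times,\qquad a_i=(u_i,h_i).
\]
For $i<j$, the polynomial $g_j-g_i$ splits over $k$ and has the same leading term as $g_j$. So Lemma \ref{hull}(ii) gives
\begin{equation}\label{leading}
u_j-u_i\in h_jH\qquad(i<j).
\end{equation}

Since $-1\notin H$, multiplication by $-1$ is an involution of $K^\times/H$ without fixed points. From each of its orbits keep one of the two cosets, namely one which contains $h_i$ for at least as many indices $i$ as the other does. Let $J$ be the set of $i$ such that $h_iH$ has been kept. Then $|J|\geq n/2$, and
\begin{equation}\label{nosign}
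h_iH\neq-h_jH\qquad(i,j\in J).
\end{equation}

Let $i<j$ be in $J$. By (\ref{leading}), $\rho(a_i;a_j)$ holds. Also $u_i-u_j\in-h_jH$, so $\rho(a_j;a_i)$ fails by (\ref{nosign}). Finally $\rho(a_i;a_i)$ fails for every $i$, because $0\notin h_iH$. Thus, for $i,j\in J$, $\rho(a_i;a_j)$ holds exactly when $i<j$. Hence $|J|\leq N_0$, and $n\leq2N_0$.
\end{proof}

\section{Deriving the triviality of $\sigma$}

\subsection{The Main Theorem and its corollaries}

We first check the hypotheses of Theorem \ref{bounded}.

\begin{Lemma}\label{minusone} Suppose that $K$ is algebraically closed. Then:
\newline
(i) $-1\notin H$.
\newline
(ii) If $\sigma\neq{\rm id}$, then $\sigma$ has infinite order.
\end{Lemma}
\begin{proof} (i) For $c\in C^\times$ put $\chi(c)=\sigma(\sqrt c)/\sqrt c$. This does not depend on the choice of the square root, and $\chi:C^\times\to\{\pm1\}$ is a definable homomorphism. By Fact \ref{connected}, applied to $C$, it is trivial. If $\sigma(y)=-y$ with $y\neq0$, then $y^2\in C^\times$ and $\chi(y^2)=-1$, a contradiction.

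(ii) Suppose that $\sigma$ has finite order $n>1$. Then $[K:C]=n$, so $n=2$ by the Artin-Schreier theorem. For any $z\notin C$, the element $y=z-\sigma(z)$ is nonzero and satisfies $\sigma(y)=-y$. This contradicts (i).
\end{proof}

\noindent
{\bf Proving the Main Theorem.} Suppose that $K$ is algebraically closed and $\sigma\neq{\rm id}$. By Lemma \ref{minusone} and Theorem \ref{bounded}, there is an infinite definable subfield $k$ of $C$ over which split chains have bounded length. The same bound holds over every subfield of $k$. By Lemma \ref{chains}, no subfield of $k$ is large, and $k$ does not contain all roots of unity. \qed

\begin{Corollary}\label{criterion} Suppose that $K$ is algebraically closed, and that every definable subfield of $K$ contains a large field or contains all roots of unity. Then the identity is the only definable endomorphism of $K$.
\end{Corollary}

This is a restatement of the Main Theorem. The next two corollaries have no hypothesis on subfields.

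\begin{Corollary}\label{strong} A field of characteristic $0$ which is definable in a strongly stable theory has no definable endomorphism other than the identity.
\end{Corollary}
\begin{proof} By Fact \ref{recent}(i), the field and all its definable subfields are algebraically closed. So Corollary \ref{criterion} applies.
\end{proof}

\begin{Corollary}\label{ultra} Let $(K,\sigma)$ be an ultraproduct of fields $K_i$ of positive characteristic with endomorphisms $\sigma_i$. If $K$ is algebraically closed of characteristic $0$ and $\sigma\neq{\rm id}$, then the theory of $(K,\sigma)$ is unstable.
\end{Corollary}
\begin{proof} Suppose that it is stable. By {\L}o\'s's theorem, any definable subfield of $K$ is an ultraproduct of subfields of the $K_i$. It is stable and of characteristic $0$, hence algebraically closed by Fact \ref{recent}(ii). This contradicts Corollary \ref{criterion}.
\end{proof}

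\subsection{The remaining case}\label{remaining}

The Main Theorem leaves open only those stable structures which define an infinite field with no large subfield. In that case too a nontrivial automorphism is strongly constrained: it must lie in an infinite definable group of automorphisms. The argument follows Proposition 2.4 and Lemma 2.5 of \cite{CFTY}, where it is applied to powers of the Frobenius.

\begin{Proposition}\label{group} Suppose that $K$ is algebraically closed and that $\sigma$ is a nontrivial automorphism. Let $\Gamma$ be the group of all field automorphisms $\tau$ of $K$ such that $\tau(z)/z\in H$ for all $z\in K^\times$. Then $\Gamma$ is infinite and contains $\sigma$, and both $\Gamma$ and its action on $K$ are definable. In particular the powers $\sigma^n$, $n\in\Z$, are uniformly definable.
\end{Proposition}
\begin{proof} We have $\sigma\in\Gamma$ by the definition of $H$, and $\sigma$ has infinite order by Lemma \ref{minusone}. By the same lemma $H\neq K^\times$, so $H$ has infinite index in $K^\times$ by Fact \ref{connected}.

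\medskip
\noindent
{\em Claim.} For every finite $Z\subseteq K$ there is $b\in K\setminus Z$ such that the cosets $(b-z)H$, $z\in Z$, are pairwise distinct.

\smallskip
\noindent
{\em Proof of claim.} In an elementary extension, let $b$ realize the generic type of $K$ over $M$. For $z\neq z'$ in $Z$, the element
\[
\frac{b-z}{b-z'}=1+\frac{z'-z}{b-z'}
\]
is generic over $M$ by Fact \ref{connected}. So it does not lie in $H$. The condition on $b$ is first order, so it is satisfied by some element of $K$.

\medskip
Let $\phi(u,v;z,z')$ be the formula ``$u\neq z$ and $v-z'\in(u-z)H$''. Fix $\tau\in\Gamma$, which is not assumed to be definable. Given a finite $Z\subseteq K$, choose $b$ as in the Claim for the set $Z\cup\tau^{-1}(Z)$. For $z'\in Z$ we have
\[
\tau(b)-z'=\tau\bigl(b-\tau^{-1}(z')\bigr)\in\bigl(b-\tau^{-1}(z')\bigr)H.
\]
So for $z,z'\in Z$, the formula $\phi(b,\tau(b);z,z')$ holds if and only if $z'=\tau(z)$. Hence
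\[
\{\phi(u,v;z,z'):z'=\tau(z)\}\cup\{\neg\phi(u,v;z,z'):z'\neq\tau(z)\},
\]
with $z,z'$ ranging over $K$, is a consistent complete $\phi$-type.

As $\phi$ is stable, there is a single formula $\psi(z,z';w)$ such that every complete $\phi$-type over $M$ is defined by an instance of $\psi$ with parameters in $M$ (\cite{Shelah}, Theorem II.2.12). Thus the graph of every $\tau\in\Gamma$ is defined by an instance of $\psi$. The set of $w$ for which $\psi(z,z';w)$ defines on $K^2$ the graph of an element of $\Gamma$ is definable. Identifying parameters which give the same graph, we obtain $\Gamma$ as a definable group acting definably on $K$.
\end{proof}

\begin{Remark} {\rm To answer the question of the introduction in full, it would suffice to show that every stable field of characteristic $0$ has split chains of every finite length. This holds for algebraically closed fields and for the field of \cite{New}, by Lemma \ref{chains}. We do not know whether it holds in general.}
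\end{Remark}

\end{document}
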